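# The Critical Dissipation for Rogue Wave Formation in the Dissipative Kundu-Eckhaus Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much dissipation is needed to prevent rogue waves in the dissipative Kundu-Eckhaus equation, starting from a plane wave with bounded noise of strength $\beta$. We first prove a zero-one law. Below a critical strength $\beta_c$ the probability of a rogue wave is exactly zero in every domain, and above it the probability tends to one as the domain grows. For weak dissipation $\mu_3$ and observation times up to $0.74/\mu_3$, we find the exact exponent of $\beta_c$, which is the same for every wave height. For unlimited observation time and weak noise, the critical dissipation lies between $0.70/\ln(1/\beta)$ and $0.80/\ln(1/\beta)$. The results include the damped nonlinear Schrödinger equation.

## I. Introduction

The Kundu-Eckhaus equation (KEE) adds quintic and derivative nonlinearities to the nonlinear Schrödinger equation (NLSE) without destroying its integrability [1, 2]. In both models, modulation instability (MI) turns a noisy plane wave into an irregular field with occasional very high peaks, called rogue waves. Their statistics have mostly been obtained by simulation [3–5]. Rigorous tail estimates such as [6] concern weakly nonlinear Gaussian fields.

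Bayındır and Yurtbak [7] introduced the dissipative KEE (dKEE) and solved it by a split-step Fourier method. They observed that a small loss removes the rogue waves, and that it matters more than the noise strength or the carrier wavenumber. The closest rigorous result is that of Segur et al. [8], who showed that any linear damping stabilizes the plane wave of the NLSE in a fixed periodic domain. Stability alone does not locate the noise level at which rogue waves appear. The linear gain of MI in a lossy medium is well known in optics [9, 10]. Coppini, Grinevich and Santini [11] described the nonlinear stage perturbatively, for one unstable mode and for times at which the decay of the background is negligible.

In this paper we locate the transition for the full nonlinear equation, with arbitrarily many unstable modes and a background that decays appreciably. We prove a stability estimate that is uniform in the length of the domain. In the opposite direction, we construct exponentially weak noise that grows into a wave of any prescribed height. The two exponents agree for observation times up to $0.74/\mu_3$, and both lie between $0.70$ and $0.80$ afterwards. A locality estimate converts these bounds into statements about probabilities. To our knowledge, the results are new for the damped NLSE as well.

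## II. Methodology

We consider the dKEE

$$iU_t+\mu_1U_{\xi\xi}+\mu_2|U|^2U+i\mu_3U+\mu_4^2|U|^4U-2i\mu_4(|U|^2)_\xi U=0 \tag{1}$$

with the values $\mu_1=1$, $\mu_2=2$ used in [7], any fixed real $\mu_4$, and $\mu=\mu_3>0$. If $U$ is regarded as a vector in $\mathbb R^2$, the last term contributes $4\mu_4UU^TU_\xi$ to $U_t$. Since $UU^T$ is symmetric, the standard energy method gives a unique local smooth solution for smooth periodic data. Lemma 3 shows that it continues as long as $|U|$ stays bounded.

The initial condition is that of [7], interpolated smoothly between grid points:

$$U_0(\xi)=e^{i\kappa\xi}+\beta a(\xi),\qquad a(\xi)=\sum_{j\in\mathbb Z}a_j\varphi(\xi-jd),\qquad a_{j+N}=a_j. \tag{2}$$

The numbers $a_1,\dots,a_N$ are independent, with a common law whose support is $[-1,1]$, for example the uniform law. The carrier wavenumber $\kappa\ge0$, written $mk_0$ in [7], and the spacing $d<\pi/(2+\kappa)$ are fixed. The length $L=Nd$ runs through the multiples of a common period $L_0$ of the grid and the carrier.

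The Fourier transform of $\varphi$ is smooth, real and even. It equals $d$ for $|k|\le2+\kappa$ and vanishes for $|k|\ge2\pi/d-2-\kappa$. By Poisson summation, the interpolation reproduces $e^{ik\xi}$ for $|k|\le2+\kappa$. Each derivative of $a$ is bounded uniformly in $L$ and in the realization.

Fix $h>1$ and $0<T\le\infty$. A *rogue wave* occurs if $|U|>h$ somewhere at some time $t\le T$. The choice in [7] is $h=2$. We denote the probability of this event by $P_L(\beta)$.

To factor out the decaying plane wave, put $A=e^{-\mu t}$, $b=2\mu_4A^2$ and

$$U=Ae^{i(\kappa\xi-\Omega)}v(x,t),\qquad \dot\Omega=\kappa^2-2A^2-\mu_4^2A^4,\qquad x=\xi-2\kappa t+\int_0^tb\,dt',$$

with $\Omega(0)=0$. Then

$$v_t=iv_{xx}-bv_x+2iA^2(|v|^2-1)v+\tfrac i4b^2(|v|^4-1)v+b(|v|^2)_xv. \tag{3}$$

With constant $A$, this is the undamped KEE. We write $v=1+u$ and identify $u$ with $(\operatorname{Re}u,\operatorname{Im}u)^T$, which gives

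$$u_t=B(-i\partial_x,A)u+A^2\mathcal N(u),\qquad B(k,A)=\begin{pmatrix}ibk&k^2\\4A^2+b^2-k^2&-ibk\end{pmatrix}. \tag{4}$$

Here $\mathcal N$ is a polynomial in $u$ and $u_x$ with bounded coefficients. Its monomials have degrees two to five and contain at most one derivative.

### A. The Linear Gain of the Damped Plane Wave

Since $B^2=k^2(4A^2-k^2)I$, the MI growth rate is

$$\sigma(k,A)=|k|\sqrt{(4A^2-k^2)_+}\le2A^2.$$

In terms of the slow time $s=\mu t$, the integrated gain (compare [9, 10]) and its maximum are

$$G(k,s)=\int_0^s\sigma(k,e^{-r})\,dr,\qquad M(s)=\max_kG(k,s). \tag{5}$$

The function $H(\theta)=2\theta-\tan\theta$ increases on $[0,\pi/4]$ and decreases on $[\pi/4,\pi/2)$. For $0\le\theta<\pi/4$, define $\alpha\in(\pi/4,\pi/2)$ and $s$ by

$$H(\alpha)=H(\theta),\qquad e^{-s}=\cos\alpha/\cos\theta. \tag{6}$$

As $\theta$ decreases, $s$ increases from zero. It reaches $s_1\approx0.7416$ at $\theta=\pi/12$, where $\alpha\approx1.0927$. It reaches $s_*\approx0.931$ at $\theta=0$, where $\tan\alpha=2\alpha$.

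**Lemma 1.** *For $0<s\le s_*$, the only positive maximizer in Eq. (5) is $k_s=2\cos\alpha$, and*

$$M(s)=\sin2\alpha-e^{-2s}\sin2\theta,\qquad M'(s)=2e^{-2s}\sin2\theta. \tag{7}$$

*In particular $M(s_1)\approx0.7036$. For $s\ge s_*$, $M$ has the constant value $\Gamma\approx0.7246$. There is a constant $\Gamma_+<4/5$ such that*

$$M(r)+\tfrac12\Gamma_+e^{-2r}\le\Gamma_+\qquad(r\ge0). \tag{8}$$

*Proof.* For $0<k<2$ let $\alpha'=\arccos(k/2)$ and $\theta'=\arccos\min(1,ke^s/2)$. Substituting $k=2e^{-r}\cos z$ gives

$$G=k^2\big[\tan z-z\big]_{\theta'}^{\alpha'},\qquad \partial_kG=k\big(H(\theta')-H(\alpha')\big).$$

There is exactly one critical point. It is given by Eq. (6) for $s\le s_*$, and it has $\theta'=0$ afterwards. At this point $G=\frac12k^2(\tan\alpha'-\tan\theta')$ and $M'=\sigma(k,e^{-s})$, which proves Eq. (7).

By Eq. (7), $M(r)+\frac25e^{-2r}$ is largest where $\sin2\theta=2/5$, and its value there is $\sin2\alpha$. For this $\theta$,

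$$H(\theta)\le\tan\theta=\tfrac12(5-\sqrt{21})<0.21<2\arctan2-2=H(\arctan2).$$

Hence $\alpha>\arctan2$ and $\sin2\alpha<4/5$. The inequality is strict, so Eq. (8) holds with a constant slightly below $4/5$. ∎

Let $S_k(t,t')$ be the propagator of $\dot y=B(k,A(t))y$, and let $S(t,t')$ be the corresponding Fourier multiplier. For $0<k<2A$, the eigenvectors of $B$ are $e_\pm(k,A)=(k^2,\pm\sigma-ibk)^T$.

**Lemma 2.** *(a) For each $\delta>0$ there is $C$ such that, for all $k$, all $\mu>0$ and all $t\ge t'\ge0$,*

$$|S_k(t,t')|\le C\exp\int_{t'}^t\big(\sigma(k,A)+\delta A\big)\,dt''.$$

*(b) Let $0<k<2e^{-s}$, and suppose that $y$ is not a multiple of $e_-(k,1)$. For small $\mu$ and $t\le s/\mu$,*

$$S_k(t,0)y=w(t)\big(e_++\zeta(t)e_-\big),\qquad \zeta=O(\mu+e^{-ct}),\qquad \dot w/w=\sigma+O(\mu),$$

*with $c>0$. Thus $|w(t)|$ is comparable to $e^{G(k,\mu t)/\mu}$.*

*Proof.* (a) The Hermitian part of $B$ is $O(A^2)$ uniformly in $k$. This gives the bound when $A$ is below some $A_\delta>0$.

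For $|k|\ge3$, the matrix $B/k^2$ is smooth in $(1/k,A)$ on a compact rectangle and has distinct imaginary eigenvalues. Diagonalizing it produces an error term $O(|\dot A|)$. Since $\int|\dot A|\,dt\le1$, the propagator is bounded.

At each remaining point $(k,A)$ there is an inner product with $\operatorname{Re}\langle By,y\rangle<(\sigma+\delta A)\langle y,y\rangle$ for $y\ne0$, and this inequality persists nearby. Divide $[-3,3]\times[A_\delta,1]$ into finitely many rectangles, each with one such inner product. As $A(t)$ is monotone, the number of changes of inner product is bounded, and each costs a constant factor.

(b) In the basis $e_\pm$, the equations are $\dot\zeta=-2\sigma\zeta+O(\mu(1+|\zeta|^2))$ and $\dot w/w=\sigma+O(\mu(1+|\zeta|))$. The claims follow because $\sigma$ has a positive lower bound. ∎

### B. Local Dependence on the Initial Noise

The dKEE has no finite propagation speed. We must therefore show that distant noise cannot prevent a rogue wave. The first step measures each frequency on its own spatial scale, in the spirit of [12].

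**Lemma 3.** *Let $U$ be a smooth periodic solution with $0\le\mu\le\mu_0$, and suppose that $|U|\le h$ on a time interval starting at zero and of length at most $T_1<\infty$. On this interval each spatial derivative of $U$ is bounded in terms of $h,T_1,\mu_0,\mu_4$ and the supremum norms of the derivatives of $U_0$. The bound does not depend on the period.*

*Proof.* With $\rho=|U|^2$ and $\mathcal J=2\operatorname{Im}(\bar UU_\xi)-2\mu_4\rho^2$, Eq. (1) gives $\rho_t+\mathcal J_\xi=-2\mu\rho$. On the whole line, apply Kundu's gauge transformation [1]:

$$\psi=U\exp\Big(-i\mu_4\int_0^\xi\rho\,d\xi'+i\mu_4\int_0^t\mathcal J(0,t')\,dt'\Big).$$

Substitution yields

$$i\psi_t+\psi_{\xi\xi}+2|\psi|^2\psi+i\mu\psi+W\psi=0,\qquad W=2\mu\mu_4\int_0^\xi|\psi|^2d\xi'.$$

Let $\Delta_n$, $n\ge0$, be the Littlewood-Paley projections, with kernels $D_n$. For $n\ge1$ their symbols are supported in $2^{n-1}\le|k|\le2^{n+1}$. Define

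$$\|f\|_{(n)}=\sup_y\big\|e^{-2^{-n}|\xi-y|}f\big\|_{L^2},\qquad Y_n=\|\Delta_n\psi\|_{(n)}.$$

These norms are translation invariant, so $\|\partial_\xi\Delta_n\psi\|_{(n)}\le C2^nY_n$. In the weighted $L^2$ estimate for $\Delta_n\psi$, the derivative of the weight cancels this factor $2^n$, and the real potential $W$ drops out. Hence

$$Y_n(t)\le Y_n(0)+\int_0^t\big(CY_n+\|R_n\|_{(n)}\big)dt',\qquad R_n=2\Delta_n(|\psi|^2\psi)+[\Delta_n,W]\psi.$$

The commutator equals

$$-2\mu\mu_4\int_{\mathbb R}\int_0^1zD_n(z)\,|\psi(\xi-rz)|^2\psi(\xi-z)\,dr\,dz.$$

Thus $R_n$ is an integral of products of three translates of $\psi$ or $\bar\psi$, against a measure of uniformly bounded mass. By frequency support, $R_n$ vanishes when $\psi$ is replaced by $\sum_{l\le n-4}\Delta_l\psi$. Subtracting this vanishing expression gives

$$\|R_n\|_{(n)}\le Ch^2\sum_{l\ge n-3}Y_l.$$

For $p>0$, the quantity $\sup_n2^{pn}Y_n$ is finite because $U$ is smooth and periodic. Gronwall's inequality now bounds it in terms of the stated data. Bernstein's inequality $\|\Delta_n\psi\|_\infty\le C2^{n/2}Y_n$ then bounds all derivatives of $\psi$, and hence those of $U$. ∎

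**Lemma 4.** *Let $V$ be a smooth periodic solution with dissipation $\mu'\ge0$ and $|V(\xi_1,T_1)|>h$. Fix bounds for $U_0$ and all its derivatives. There is $\eta>0$ such that a periodic solution $U$ with these bounds, of any period, exceeds $h$ by time $T_1$ whenever $|\mu-\mu'|\le\eta$ and*

$$|U_0(\xi)-V(\xi,0)|\le\eta\qquad(|\xi|\le1/\eta).$$

*Proof.* Otherwise $|U|\le h$ up to $T_1$, and Lemma 3 bounds $U_\xi$. The difference $D=U-V$ satisfies

$$D_t=iD_{\xi\xi}+4\mu_4UU^TD_\xi+O(|D|+\eta).$$

Let $\omega=e^{-|\xi|/R}$ with $R\ge1$. Integrating by parts and using the symmetry of $UU^T$, we get

$$\frac d{dt}\|\omega D\|_{L^2}\le C\big(\|\omega D\|_{L^2}+R^{-1/2}+\eta R^{1/2}\big).$$

Choosing first $R$ large and then $\eta$ small makes $\|\omega D(T_1)\|_{L^2}$ arbitrarily small. Since $D_\xi$ is bounded, $D(\xi_1,T_1)$ is then arbitrarily small too. This contradicts $|U|\le h<|V(\xi_1,T_1)|$. ∎

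### C. Multi-Breathers on a Decaying Background

Our high waves are collisions of Akhmediev breathers. The peak-height formula below is known [13]. We repeat the construction because we also need its behavior in the distant past.

**Lemma 5.** *Let $A$ be constant, and let $k_1,\dots,k_J\in(0,2A)$ be distinct multiples of $2\pi/L$. Equation (4) has a smooth $L$-periodic solution $u^*(x,\tau)$, $\tau\in\mathbb R$, with*

$$A|1+u^*(0,0)|=A+\sum_{j=1}^J\sqrt{4A^2-k_j^2}. \tag{9}$$

*For large negative $\tau$, it is a convergent power series without constant term in $Z_j=e^{ik_jx+\sigma(k_j,A)\tau}$ and $\bar Z_j$. Its homogeneous parts $u_n^*$ satisfy Eq. (4) degree by degree. In particular, $u_1^*=\operatorname{Re}\sum_jc_je_+(k_j,A)Z_j$ for some constants $c_j$.*

*Proof.* The equation $i\psi_\tau+\psi_{xx}+2(|\psi|^2-A^2)\psi=0$ has the Lax pair

$$\Phi_x=X\Phi,\qquad \Phi_\tau=\big[2i\nu X+i\operatorname{diag}(1,-1)(X_x+|\psi|^2-A^2)\big]\Phi,\qquad X=\begin{pmatrix}\nu&\psi\\-\bar\psi&-\nu\end{pmatrix}.$$

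We use its Darboux transformation [14]. If $\Pi$ is the orthogonal projection onto a nonzero solution at $\nu=\nu_j>0$, then $\psi+4\nu_j\Pi_{12}$ is a new solution, with eigenfunctions $(\nu+\nu_j-2\nu_j\Pi)\Phi$.

Start from $\psi=A$ and apply this $J$ times, using

$$\nu_j=\sqrt{A^2-k_j^2/4},\qquad \Phi_j=e^{(x+2i\nu_j\tau)X(\nu_j)}(1,1)^T.$$

The $j$th Darboux matrix is invertible at $\nu_l$ for $l\ne j$, so no denominator vanishes. At the origin every transformed vector remains parallel to $(1,1)^T$. Each step therefore adds $2\nu_j$, which gives the height in Eq. (9).

Up to a scalar factor, $\Phi_j=f_j^++\bar Z_jf_j^-$, where $f_j^\pm$ are nonzero eigenvectors of $X(\nu_j)$. The resulting solution $\psi$ is thus rational in $Z_j,\bar Z_j$ and regular at $Z=0$. At $Z=0$ the transformations are constant similarities of $X$. They preserve $\det X$, so the value $\psi_\infty$ of $\psi$ there has modulus $A$. Put

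$$\tilde\psi=\psi/\psi_\infty,\qquad \Theta=-b\int_{-\infty}^\tau\operatorname{Im}\big(\overline{\tilde\psi}\,\tilde\psi_x\big)d\tau'.$$

Local mass conservation gives $\Theta_x=\frac b2(|\tilde\psi|^2-1)$, and substitution shows that $1+u^*=\tilde\psi e^{i\Theta}$ solves Eq. (3). Termwise integration gives the power series. The construction still gives a solution when all $Z_j$ are multiplied by a real parameter. Expanding in that parameter proves the statement about degrees. ∎

The next lemma shows that the damped equation can reach $u^*$. It uses a convergent version of Grenier's expansion in unstable modes [15]. Here $\|\cdot\|$ is the sum of the moduli of the Fourier coefficients.

**Lemma 6.** *Let $\mu\to0$ and $\mu T\to s\in(0,\infty)$. Let $u^*$ be a solution from Lemma 5 with $A=e^{-s}$ and height greater than $h$. Let $u_1$ solve the linear part of Eq. (4), with wavenumbers in a fixed finite symmetric set $\mathcal K\subset(2\pi/L)\mathbb Z$ containing the $k_j$. Suppose that there are $c>0$ and a continuous function $\lambda(A)$, with $\lambda(e^{-s})\le\min_j\sigma(k_j,e^{-s})$, such that:*

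1. *$\sigma(q,A)\le n(\lambda(A)-c)$ whenever $A(T)\le A\le1$ and $q$ is a sum of $n\ge2$ elements of $\mathcal K$;*
2. *$\|u_1(t)\|\le CE(t)$ on $[0,T]$, where $E(t)=\exp\big(-\int_t^T\lambda(A)\,dt'\big)$;*
3. *$u_1(T+\tau)\to u_1^*(\tau)$ for each $\tau\le0$.*

*Then, for small $\mu$, the solution with $u(0)=u_1(0)$ has a rogue wave by time $T$.*

*Proof.* Assign degree $l$ to $u_l$, and let $F_n$ be the part of $A^2\mathcal N(\sum u_l)$ of degree $n$. For $n\ge2$ define

$$u_n(t)=\int_0^tS(t,t')F_n(t')\,dt'. \tag{10}$$

The wavenumbers of $u_n$ are sums of $n$ elements of $\mathcal K$. The derivative in $F_n$ therefore costs at most $Cn$. By condition 1 and Lemma 2(a) with $\delta=c$, the propagator in Eq. (10) is bounded by

$$C\big(E(t)/E(t')\big)^ne^{-cn(t-t')/2}.$$

Time integration cancels the factor $n$. By induction $\|u_n\|\le K_nE^n$, where $K(z)=\sum K_nz^n$ solves

$$K=C(z+K^2+K^3+K^4+K^5).$$

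By the implicit function theorem, $K$ has a positive radius of convergence independent of $\mu$. Condition 1 implies $\lambda\ge c$. Hence, for a large fixed $\tau_0$, the series $\sum u_n$ and all its spatial derivatives converge uniformly in $\mu$ and $t\le T-\tau_0$. Its sum is the solution $u$.

The breather terms satisfy $\|u_n^*(\tau)\|=O(e^{n\lambda(e^{-s})\tau})$ as $\tau\to-\infty$. By condition 1, they obey Eq. (10) with $A=e^{-s}$ and lower limit $-\infty$. Induction and dominated convergence give $u_n(T+\tau)\to u_n^*(\tau)$ for each $n$. Thus $u(T-\tau_0)\to u^*(-\tau_0)$ uniformly.

Up to a translation and a constant phase, $U(T-\tau_0)$ therefore converges to the data of an undamped solution that exceeds $h$ after time $\tau_0$. Lemma 4 completes the proof. ∎

## III. Results and Discussion

### A. Suppression of Rogue Waves in Domains of Any Length

**Theorem 1.** *Take either $T=s/\mu$ and $\gamma=M(s)$ with $0<s\le s_1$, or $T=\infty$ and $\gamma=\Gamma_+$. For each $\delta>0$ there is a constant $C$, independent of $\mu$, $L$ and the realization, with the following property. If $\epsilon=C\beta e^{(\gamma+\delta)/\mu}\le1$, then*

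$$\big||U(\xi,t)|-e^{-\mu t}\big|\le\epsilon\qquad\text{for all }\xi\text{ and all }t\le T.$$

*Proof.* Put $g(r)=\frac12(e^{-2r}-e^{-2s})$ in the first case and $g(r)=\frac12\Gamma_+e^{-2r}$ in the second. For $0\le r'\le r\le\mu T$ we have $g(r)\ge0$ and

$$M(r)+g(r)\le\gamma,\qquad e^{-2r'}M(r-r')+g(r)\le2g(r'). \tag{11}$$

In the first case these follow from $M'(r)\ge e^{-2r}$ on $[0,s_1]$ and from $M(r)\le1-e^{-2r}$, respectively. In the second case both follow from Eq. (8).

We combine a modulation space norm [16] with a decreasing radius of analyticity [17]. Let $\square_j$, $j\in\mathbb Z$, be the Fourier multipliers of a partition of unity formed by integer translates of a smooth function supported in $(-1,1)$. With $\langle j\rangle=1+|j|$, define

$$\|u\|_*=\sum_j\sup_{t\le T}\,(1+t)^{-4}\exp\Big(\frac{\langle j\rangle}{1+t}+\frac{g(\mu t)}\mu\Big)\|\square_ju(t)\|_\infty.$$

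Write $r=\mu t$, $r'=\mu t'$ and $\delta'=\delta/3$. Since $\sigma$ is homogeneous of degree two,

$$\int_{t'}^t\sigma(k,A)\,dt''\le e^{-2r'}M(r-r')/\mu.$$

Lemma 2(a) bounds both $S_k$ and $\partial_kS_k=\int_{t'}^tS_k(t,\tau)\,\partial_kB\,S_k(\tau,t')\,d\tau$. The $L^1$ norm of a convolution kernel is controlled by the $H^1$ norm of its symbol. After cutting off the symbol near $j$, we obtain

$$\|S(t,t')\square_jf\|_\infty\le C\big(1+\langle j\rangle(t-t')\big)\,e^{[e^{-2r'}M(r-r')+\delta']/\mu}\,\|\square_jf\|_\infty. \tag{12}$$

The initial perturbation is $O(\beta)$ and occupies a bounded number of blocks. Equations (11) and (12) give

$$\|S(\cdot,0)u(0)\|_*\le C\beta e^{(\gamma+\delta')/\mu}.$$

A product of at most five blocks $j_1,\dots,j_l$ contributes to block $j$ only if $|j-\sum j_i|\le6$. Its derivative costs at most $C\Sigma$, where $\Sigma=\sum\langle j_i\rangle\ge\langle j\rangle-6$. Moreover,

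$$\Sigma e^{-\Sigma/(1+t)}\le C(1+t)\langle j\rangle e^{-\langle j\rangle/(1+t)},\qquad A^2(1+t)^{21}\le C(1+\mu^{-21}).$$

For $\|u\|_*\le1$ it follows that

$$A^2\|\square_j\mathcal N(u)\|_\infty\le C(1+\mu^{-21})\,n_j\langle j\rangle\exp\Big(-\frac{\langle j\rangle}{1+t}-\frac{2g(\mu t)}\mu\Big),$$

where the $n_j\ge0$ are independent of time and $\sum n_j\le\|u\|_*^2$.

Insert this bound and Eq. (12) into Duhamel's formula. The second inequality in Eq. (11) removes the exponentials containing $M$ and $g$. Since $(1+t')^{-1}-(1+t)^{-1}\ge(t-t')/(1+t)^2$, the remaining time integral is at most

$$\int_0^\infty\langle j\rangle(1+\langle j\rangle\tau)\,e^{-\langle j\rangle\tau/(1+t)^2}d\tau\le2(1+t)^4.$$

Using $1+\mu^{-21}\le Ce^{\delta'/\mu}$, we conclude that

$$\Big\|\int_0^tS(t,t')A^2\mathcal N(u)\,dt'\Big\|_*\le Ce^{2\delta'/\mu}\|u\|_*^2.$$

The same multilinear estimates apply to differences. If $\beta e^{(\gamma+\delta)/\mu}$ is small, the contraction principle gives a smooth periodic solution with $\|u\|_*\le C\beta e^{(\gamma+\delta')/\mu}$. Finally,

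$$\big||U|-A\big|\le A(1+t)^4\|u\|_*\le Ce^{\delta'/\mu}\|u\|_*.\qquad∎$$

### B. A Zero-One Law for the Rogue Wave Probability

Let $\beta_c=\beta_c(\mu,T,h)$ be the infimum of the strengths $\beta$ for which some length $L$ and some $(a_j)\in[-1,1]^N$ produce a rogue wave. It does not depend on the law of the noise.

**Theorem 2.** *For every $\mu>0$, $h>1$ and $T\le\infty$, we have $0<\beta_c\le h-1$. If $\beta<\beta_c$, then $P_L(\beta)=0$ for every $L$. If $\beta>\beta_c$, there are $C,c>0$, independent of $L$, such that*

$$P_L(\beta)\ge1-Ce^{-cL}.$$

*Proof.* Theorem 1 gives $\beta_c>0$, and the choice $a_j=1$ gives $\beta_c\le h-1$. The case $\beta<\beta_c$ follows from the definition.

If $\beta>\beta_c$, some periodic sequence produces a rogue wave at a smaller strength. After rescaling, we have a sequence $a_j^*\in[-1,1]$ that produces the same solution $V$ at strength $\beta$. By Lemma 4 and the rapid decay of $\varphi$, there are $n$ and $\eta>0$ such that

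$$|a_j-a_j^*|\le\eta\qquad(|j|\le n)$$

forces a rogue wave, whatever the other $a_j$ and the length $L$ are. For $N>2n$ this event has a fixed probability $p>0$.

Let $\ell>(2n+1)d$ be a multiple of $L_0$. Translation by $\ell$ preserves both the carrier and the grid. The domain contains $\lfloor L/\ell\rfloor$ disjoint translates of the block, and they are independent. Hence $1-P_L\le(1-p)^{\lfloor L/\ell\rfloor}$. ∎

### C. The Critical Noise Strength and the Effect of Dissipation

**Theorem 3.** *Let $h>1$. For $0<s\le s_1$,*

$$\lim_{\mu\to0}\mu\ln\frac1{\beta_c(\mu,s/\mu,h)}=M(s), \tag{13}$$

*with $M$ given by Eqs. (6) and (7). For $s_1<s\le\infty$, the lower and upper limits lie in $[M(s_1),\Gamma_+]\subset(0.70,0.80)$. If $\kappa=0$, the lower limit is at least $M(s)$ for every $s$, where $M(\infty)=\Gamma$.*

*Proof.* The upper bounds follow from Theorem 1. Since $\beta_c$ is nonincreasing in $T$ and $M$ is continuous, it remains to prove the lower bound $M(s)$ in two cases: $s<s_1$, and $s<s_*$ with $\kappa=0$.

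Set $T=s/\mu$ and choose $J$ with $e^{-s}+J\sqrt{4e^{-2s}-k_s^2}>h$. For a small $\eta>0$ and a sufficiently large $L$, choose distinct $k_1,\dots,k_J\in(2\pi/L)\mathbb Z$ within $\eta$ of $k_s$. The breather of Lemma 5 on the background $e^{-s}$ then exceeds $h$. We use the real noise

$$\beta a(\xi)=2\operatorname{Re}\sum_jz_je^{i(\kappa+k_j)\xi}.$$

It has the form (2) with $\beta=2\sum|z_j|$, and it gives

$$u(0)=\operatorname{Re}\sum_jz_j\Big[(1,-i)^Te^{ik_jx}+(1,i)^Te^{i(k_j+2\kappa)x}\Big]. \tag{14}$$

For $\kappa=0$ the two vectors combine into $(2,0)^T$. Neither this vector nor $(1,-i)^T$ is parallel to $e_-$, because the second component of $e_-$ divided by the first has nonzero real part. Apply Lemma 2(b) at each $k_j$ and set $z_j=c_j/w_j(T)$. Then

$$|z_j|\le Ce^{-G(k_j,s)/\mu}. \tag{15}$$

These modes converge to $u_1^*$ as required by condition 3 of Lemma 6. They satisfy condition 2 provided that $\lambda\le\sigma(k_j,\cdot)$ on $[e^{-s},1]$. We now choose $\lambda$ and control the other modes.

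*The case $s<s_1$.* For $r\le s$, we have $\sigma(k_s,e^{-r})=2e^{-2r}\sin2z$ with $z\in[\theta,\alpha]$. Since $\sin2\theta>1/2$ and $\sin2\alpha\ge\Gamma>1/2$, this rate exceeds $e^{-2r}$. So does $M'(r)$, by Eq. (7). Choose $\lambda(A)=(1+c')A^2$ with $c'>0$ so small that both rates exceed $\lambda(e^{-r})$. For small $\eta$, the rates of the $k_j$ do so as well. Condition 1 holds because $\sigma\le2A^2$. In addition,

$$G(q,r)+\int_r^s\lambda(e^{-r'})\,dr'<M(s)\qquad(|q|\ne k_s,\ 0\le r\le s). \tag{16}$$

For $r<s$ this follows from $M'>\lambda$, and for $r=s$ from the uniqueness of the maximizer.

If $\kappa>0$, Eq. (16) holds at $q=k_s+2\kappa$ with a margin uniform in $r$. For small $\eta$, Lemma 2(a) and Eq. (15) then show that the second terms in Eq. (14) remain $o(E(t))$ under the linear flow. They affect neither condition 2 nor condition 3.

*The case $s<s_*$, $\kappa=0$.* Take $\lambda(A)=\sigma(k_s,A)-c$, and note that $\sigma(k_s,A)$ has a positive minimum on $[e^{-s},1]$. Since $\sigma\le2$, there is $n_0$ such that condition 1 holds for $n\ge n_0$ and all small $c$.

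For $2\le n<n_0$, a sum of $n$ of the numbers $\pm k_j$ lies within $n\eta$ of some $lk_s$ with $|l|\le n$. The ratio $\sigma(k,A)/k$ is strictly decreasing on $(0,2A)$, so $\sigma(lk_s,A)<n\sigma(k_s,A)$. Choosing first $c$ and then $\eta$ small gives condition 1 and $\lambda\le\sigma(k_j,\cdot)$.

In both cases Lemma 6 produces a rogue wave. By Eq. (15), $\beta_c\le C\exp(-\min_jG(k_j,s)/\mu)$. Letting $\mu\to0$ and then $\eta\to0$ completes the proof. ∎

**Corollary.** *Let $T=\infty$ and $h>1$. For all sufficiently small $\beta$,*

$$\mu_3\ge\frac{0.80}{\ln(1/\beta)}\ \Longrightarrow\ P_L(\beta)=0\ \text{ for every }L,$$

$$0<\mu_3\le\frac{0.70}{\ln(1/\beta)}\ \Longrightarrow\ P_L(\beta)\to1\ \text{ as }L\to\infty.$$

*For $\kappa=0$, the constant $0.70$ can be replaced by $0.72$.*

*Proof.* For the first statement, use Theorem 1 with $\Gamma_++\delta<0.80$. Then $\epsilon\le C\beta^{1-(\Gamma_++\delta)/0.80}$, which tends to zero. In the second, $\mu$ is small and Theorem 3 gives $\beta\ge e^{-0.70/\mu}>\beta_c$, so Theorem 2 applies. The case $\kappa=0$ is identical. ∎

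These results give a quantitative form to the ranking of parameters observed in [7]. To leading order, the transition is governed by the product $\mu_3\ln(1/\beta)$. Doubling the dissipation changes this product as much as replacing $\beta$ by $\beta^2$. The carrier wavenumber, the coefficient $\mu_4$ and the height $h$ do not enter the exponent in Eq. (13).

### D. Typical Noise in a Fixed Domain

Theorem 2 uses a long domain to find a favorable stretch of noise. For heights that a single breather can reach, the same threshold holds for typical noise at fixed $L$.

**Theorem 4.** *Suppose that the law of the $a_j$ has no atoms. Let $0<s\le s_1$, $T=s/\mu$ and $1<h\le e^{-s}(1+2\sin\theta)$, with $\theta$ given by Eq. (6). Put $\beta=e^{-\gamma/\mu}$. If $\gamma>M(s)$, then $P_L(\beta)=0$ for all $L$ when $\mu$ is small. For all but countably many $\gamma\in(0,M(s))$, and every sufficiently large fixed $L$, we have $P_L(\beta)\to1$ as $\mu\to0$.*

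*Proof.* The first statement follows from Theorem 1. For the second, define $r_0<s$ by $M(r_0)=\gamma$. Let $r_L$ be the first slow time at which $G(k,r_L)=\gamma$ for some positive $k\in(2\pi/L)\mathbb Z$. As $L\to\infty$, we have $r_L\to r_0$ and $k\to k_{r_0}$. The height $e^{-s}(1+2\sin\theta)$ is strictly decreasing in $s$. Hence, for large $L$, the single breather with wavenumber $k$ on the background $e^{-r_L}$ exceeds $h$.

Two distinct positive unstable wavenumbers $k,k'$ have equal growth rates only when $4A^2=k^2+k'^2$. By Rolle's theorem, their gains agree at no more than one positive time while both are unstable. After excluding countably many $\gamma$, we may therefore assume that $k$ is unique.

Choose $\lambda$ as in the first case of Theorem 3, with $r_0$ in place of $s$. For large $L$, every lattice wavenumber $q\ne\pm k$ satisfies

$$G(q,r)+\int_r^{r_L}\lambda(e^{-r'})\,dr'<\gamma\qquad(0\le r\le r_L). \tag{17}$$

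Near $\pm k_{r_0}$ this follows from $\sigma(q,\cdot)>\lambda$ and the uniqueness of $k$. Elsewhere it follows from Eq. (16) by compactness and continuity.

Fix such an $L$. The realizations whose Fourier vector at $k$ is a multiple of $e_-(k,1)$ lie in a linear subspace of $\mathbb R^N$. This subspace is proper, by Eq. (14), so it has probability zero.

For any other realization, let $w$ be given by Lemma 2(b) for the mode $k$ of $u(0)/\beta$. The breather coefficient $c_1$ is nonzero, since otherwise the recursion for $u_n^*$ would give $u^*=0$. We can thus choose $T'=r_L/\mu+O(1)<T$ with $\beta|w(T')|=|c_1|$, and translate $x$ to match the phase of $c_1$. By Eq. (17) and Lemma 2(a), the finitely many other modes are $o(E(t))$. Lemma 6 applies with final time $T'$.

Almost every realization therefore has a rogue wave for all sufficiently small $\mu$. Dominated convergence gives $P_L\to1$. ∎

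The height bound in Theorem 4 tends to $3$ as $s\to0$. It therefore includes the criterion $h=2$ of [7] on an interval of values of $s$.

## IV. Conclusion

We have shown that rogue wave formation in the dKEE has a sharp threshold when the noise is bounded. Below it no realization produces a rogue wave in any domain. Above it a rogue wave becomes certain as the domain grows. For weak dissipation and $\mu_3T=s\le s_1$, the threshold is $\beta_c=\exp[-(M(s)+o(1))/\mu_3]$ for every height. For unlimited time and weak noise, the critical dissipation lies between $0.70/\ln(1/\beta)$ and $0.80/\ln(1/\beta)$.

We have not determined the exact constant for unlimited time. After the slow time $s_1$, the dominant sideband grows at less than half the rate available to longer waves. Modes generated nonlinearly may then overtake it, so the linear value $\Gamma$ need not be the answer. We have also not estimated the rate $c$ in Theorem 2, and very high waves may require very long domains.

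## References

[1] A. Kundu, J. Math. Phys. **25**, 3433 (1984).

[2] F. Calogero and W. Eckhaus, Inverse Problems **3**, 229 (1987).

[3] C. Bayındır, *Rogue waves of the Kundu-Eckhaus equation in a chaotic wave field*, arXiv:1601.00209.

[4] J. Sun, Z. Wang and T. Qiu, *Rogue waves in the dam-break problem for the Kundu-Eckhaus equation*, arXiv:2611.01073.

[5] D. S. Agafontsev, *Rogue waves from noise-induced modulational instability of a plane wave*, arXiv:2606.01406.

[6] M. A. Garrido, R. Grande, K. M. Kurianski and G. Staffilani, *Large deviations principle for the cubic NLS equation*, arXiv:2110.15748.

[7] C. Bayındır and H. Yurtbak, *A split-step Fourier scheme for the dissipative Kundu-Eckhaus equation and its rogue wave dynamics*, arXiv:1904.12809.

[8] H. Segur, D. Henderson, J. Carter, J. Hammack, C.-M. Li, D. Pheiff and K. Socha, J. Fluid Mech. **539**, 229 (2005).

[9] D. Anderson and M. Lisak, Opt. Lett. **9**, 468 (1984).

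[10] M. Karlsson, J. Opt. Soc. Am. B **12**, 2071 (1995).

[11] F. Coppini, P. G. Grinevich and P. M. Santini, *The effect of a small loss or gain in the periodic NLS anomalous wave dynamics. I*, arXiv:1910.13176.

[12] J. L. Marzuola, J. Metcalfe and D. Tataru, Adv. Math. **231**, 1151 (2012).

[13] S. A. Chin, O. A. Ashour, S. N. Nikolić and M. R. Belić, *Maximal intensity higher-order Akhmediev breathers of the nonlinear Schrödinger equation and their systematic generation*, arXiv:1607.04504.

[14] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[15] E. Grenier, Comm. Pure Appl. Math. **53**, 1067 (2000).

[16] Á. Bényi, K. Gröchenig, K. A. Okoudjou and L. G. Rogers, J. Funct. Anal. **246**, 366 (2007).

[17] L. Nirenberg, J. Differential Geom. **6**, 561 (1972).
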